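\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\OK}{\mathcal O_{\mathbb K}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{{\boldsymbol g}}
\newcommand{\omeg}{{\boldsymbol\omega}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\val}{\operatorname{val}_z}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\house}[1]{\overline{\vert #1\vert}}

\title[A short proof of a Liouville-type inequality]{A short proof of the
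Liouville-type inequality for values of $E$-functions and $M$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adamczewski and Faverjon that bounds
from below the non-zero polynomial expressions in the values of arbitrary
$E$-functions, or of arbitrary $M_q$-functions, at an algebraic point. Both cases
follow from one criterion, which is proved by the box principle. We use no
elimination theory, no multiplicity estimate for Mahler functions, and no
theorem on the removal of singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a tuple $\bxi=(\xi_1,\ldots,\xi_r)$ of complex numbers, a basic problem of
Diophantine approximation is to bound $|P(\bxi)|$ from below for
$P\in\Z[X_1,\ldots,X_r]$. The bound should involve only the total degree of $P$
and its height $H(P)$, that is, the largest modulus of a coefficient. Let us say
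that $\bxi$ satisfies a \emph{Liouville-type inequality with exponent $t$} if there
are a real number $C_2>0$ and, for each integer $d\geq1$, a real number $C_1(d)>0$
such that every $P\in\Z[X_1,\ldots,X_r]$ of degree at most $d$ satisfies
\begin{equation}\label{eq:L}
P(\bxi)=0\qquad\text{or}\qquad |P(\bxi)|\geq C_1(d)\,H(P)^{-C_2d^t}.
\end{equation}
By Liouville's inequality, this holds with $t=0$ when the $\xi_i$ belong to the
field $\Q\subset\C$ of algebraic numbers. For values of Siegel $E$-functions and
of Mahler $M$-functions, the classical results are those of Lang \cite{La62} and
Becker \cite{Bec91}, respectively.

\begin{thmletter}\label{thm:A}
Let $f_1,\ldots,f_r\in\Q[[z]]$ and $\alpha\in\Q\setminus\{0\}$ be as in one of the
following cases.
\begin{itemize}
\item[\rm (E)] The $f_i$ are $E$-functions and form a solution of a system
$Y'(z)=A(z)Y(z)$, where $A\in\mathcal M_r(\Q(z))$ has no pole at $\alpha$.
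\item[\rm (M$_q$)] The $f_i$ are $M_q$-functions, $|\alpha|<1$, and the $f_i$ form a
solution of a system $Y(z^q)=A(z)Y(z)$, where $A\in{\rm GL}_r(\Q(z))$ is defined
and invertible at $\alpha^{q^k}$ for all $k\geq0$.
\end{itemize}
If $f_1,\ldots,f_r$ are algebraically independent over $\Q(z)$, then
$f_1(\alpha),\ldots,f_r(\alpha)$ are algebraically independent and satisfy a
Liouville-type inequality with exponent $r$.
\end{thmletter}

In either case, $\alpha$ is called a \emph{regular} point of the system.
Adamczewski and Faverjon \cite[Thms.~1.1 and 1.3]{AF25} extended the inequality
in two steps. They first allowed algebraic relations between the functions, and
then dispensed with the system and the regularity of $\alpha$.

\begin{thm}\label{thm:system}
Let $f_1,\ldots,f_r$ and $\alpha$ be as in Case {\rm (E)} or {\rm (M$_q$)} of
Theorem~\ref{thm:A}, with no assumption of independence. Then
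$(f_1(\alpha),\ldots,f_r(\alpha))$ satisfies a Liouville-type inequality with
exponent $\trdeg_{\Q(z)}(f_1,\ldots,f_r)$.
\end{thm}

\begin{thm}\label{thm:main}
Let $f_1,\ldots,f_r\in\Q[[z]]$, $\alpha\in\Q\setminus\{0\}$ and $\F$ be as in one
of the following cases.
\begin{itemize}
\item[\rm (E)] The $f_i$ are $E$-functions, and
$\F=\{f_i^{(\ell)}:1\leq i\leq r,\ \ell\geq0\}$.
\item[\rm (M$_q$)] The $f_i$ are $M_q$-functions, $|\alpha|<1$, no $f_i$ has a pole
at $\alpha$, and $\F=\{f_i(z^{q^\ell}):1\leq i\leq r,\ \ell\geq0\}$.
\end{itemize}
Then $(f_1(\alpha),\ldots,f_r(\alpha))$ satisfies a Liouville-type inequality with
exponent $t:=\trdeg_{\Q(z)}\Q(z)(\F)$.
\end{thm}

For $r=1$, Theorem~\ref{thm:main} shows that the value of an $E$-function or of an
$M$-function at an algebraic point is never a Liouville number, nor a $U$-number
in Mahler's classification.

The proofs in \cite{AF25}, and their later versions in \cite{AF26a,AF26b}, depend
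on three main ingredients.
\begin{itemize}
\item[(i)] In Case (E), a complete system of independent linear forms is built
from Pad\'e approximants and from the relations between the functions.
\item[(ii)] In Case (M$_q$), elimination theory is combined with a refinement of
Nishioka's multiplicity estimate, in an induction on the height of ideals.
\item[(iii)] Singular points are reduced to regular ones. This requires Andr\'e's
theorem \cite{An00} in Case (E), and a consequence \cite{AF24} of the lifting
theorem for Mahler functions in Case (M$_q$).
\end{itemize}

Our aim is to prove both theorems without any of these. We start from single
numbers that are small, but not too small, as provided by the usual auxiliary
functions. By multiplying such numbers, with geometrically decreasing degrees, we
reach \emph{every} order of magnitude, while the degree and the logarithmic height
grow only by a bounded factor. The subset sums of these products are numerous and
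well separated. By the box principle, two of them differ by a moderate multiple
of $P(f_1(\alpha),\ldots,f_r(\alpha))$, which therefore cannot be very small.

\begin{rem}
Let us make the scope of the proof precise.
\begin{itemize}
\item Besides basic properties of $E$- and $M$-functions, we quote Hilbert's
theorem on the Hilbert function and, in Case (E) only, Siegel's lemma and a weak
form of Shidlovskii's lemma. All three are stated in Section~\ref{sec:def}, and
all three are also used in \cite{AF25}.
\item The theorems of Siegel--Shidlovskii and of Nishioka are not assumed. They
come out of the argument (see Remark~\ref{rem:trdeg}).
\item The theorems, here as in \cite{AF25}, do not specify how $C_1$ depends on
$d$. Elimination theory gives the further information that
$C_1(d)=\exp(-C_2d^{2t+2})$ is admissible in Case (M$_q$) \cite{AF25,AF26a}, and a
value for Case (E) is stated without proof in \cite[\S3.5]{AF25}. We make no
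claim about explicit values of $C_1$.
\end{itemize}
\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:def} contains the definitions and the quoted results, and reduces
Theorem~\ref{thm:system} to Theorem~\ref{thm:main}. The criterion is proved in
Section~\ref{sec:criterion}. Its hypothesis is checked for $E$-functions in
Section~\ref{sec:E} and for $M$-functions in Section~\ref{sec:M}.
Section~\ref{sec:history} discusses earlier work and the origin of the ideas
we use.

\section{Main definitions}\label{sec:def}

Throughout, $\K\subset\C$ is a number field, $\OK$ is its ring of integers, and
$\val$ is the order of vanishing at $z=0$.

\subsection{Houses, lengths and ranks}
The house $\house{a}$ of $a\in\Q$ is the largest modulus of a conjugate of $a$.
A non-zero $a\in\OK$ has norm of modulus at least $1$, so that
\begin{equation}\label{eq:norm}
\bigl|\log|a|\bigr|\leq[\K:\mathbb Q]\log\house{a}.
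\end{equation}
The length $L(Q)$ of a polynomial $Q$ over $\OK$ is the sum of the houses of its
coefficients. It is subadditive and submultiplicative. Given a finite tuple
$\omeg$ of complex numbers and real numbers $D,h\geq0$, we put
\begin{align*}
\Lambda_D&:=\{Q(\omeg): Q\in\OK[\boldsymbol X],\ \deg Q\leq D\},\\
\B(D,h)&:=\{Q(\omeg): Q\in\OK[\boldsymbol X],\ \deg Q\leq D,\ L(Q)\leq e^h\}.
\end{align*}
Then
\begin{equation}\label{eq:mult}
\B(D,h)\cdot\B(D',h')\subset\B(D+D',h+h').
\end{equation}
The additive group $\Lambda_D$ is finitely generated and torsion-free, hence free.
Its rank $\varphi(D)$ is $[\K:\mathbb Q]$ times the dimension of its $\K$-span. By
Hilbert's theorem \cite[Chap.~9]{CLO}, \emph{for all large integers $D$,
$\varphi(D)$ is given by a polynomial in $D$ of degree $\trdeg_\K\K(\omeg)$.}

\subsection{$E$-functions}
A series $\sum_{n\geq0}a_nz^n/n!\in\Q[[z]]$ is an $E$-function if it satisfies a
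non-trivial homogeneous linear differential equation over $\Q[z]$ and if, for some
$C$ and all $n$, both $\house{a_n}$ and the least common denominator of
$a_0,\ldots,a_n$ are at most $C^{n+1}$. Such a series is entire and its
coefficients lie in a number field. The $E$-functions form a ring, which is stable
under derivation and under $z\mapsto\alpha z$ for $\alpha\in\Q$. For these facts
and the next two lemmas, see \cite[Chap.~3]{Sh} or \cite[Chap.~5]{FN}.

\begin{lem}[Siegel]\label{lem:Siegel}
Consider $M\geq1$ homogeneous linear equations in $2M$ unknowns, whose coefficients
lie in $\OK$ and have house at most $A\geq1$. They have a non-zero solution in
$\OK^{2M}$ with houses at most $\kappa MA$, where $\kappa$ depends only on $\K$.
\end{lem}

\begin{lem}[Shidlovskii]\label{lem:Shid}
Let $G_1,\ldots,G_p$ be holomorphic at $0$ and linearly independent over $\C(z)$,
and assume that their $\C(z)$-span is stable under derivation. There is a constant
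$C$ such that
$$\val(P_1G_1+\cdots+P_pG_p)\leq pn+C$$
for all $n$ and all $P_1,\ldots,P_p\in\C[z]$ of degree at most $n$, not all zero.
\end{lem}

\subsection{$M$-functions}
Given an integer $q\geq2$, a series $f\in\Q[[z]]$ is an $M_q$-function if
$\sum_{\ell=0}^n a_\ell(z)f(z^{q^\ell})=0$ for some $a_0,\ldots,a_n\in\Q[z]$ with
$a_0a_n\neq0$. Its coefficients then lie in a number field, it converges near $0$,
and it extends meromorphically to the open unit disk (see \cite{ABS,BCR}).

\subsection{First reductions}\label{sec:red}
In the setting of Theorem~\ref{thm:system}, the set $\F$ lies in the $\Q(z)$-span
of $f_1,\ldots,f_r$, so the two theorems have the same exponent. In Case (M$_q$),
the identity $Y(z)=A(z)^{-1}\cdots A(z^{q^{k-1}})^{-1}Y(z^{q^k})$, with $k$ large,
shows that no $f_i$ has a pole at the regular point $\alpha$. Thus
Theorem~\ref{thm:system} is a special case of Theorem~\ref{thm:main}, whose
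notation we keep from now on.

\begin{lem}\label{lem:spec}
The values at $\alpha$ of the elements of $\F$ that are holomorphic at $\alpha$
generate a field of transcendence degree at most $t$ over $\Q$.
\end{lem}

\begin{proof}
Any $t+1$ of these functions satisfy a non-trivial polynomial relation over
$\Q[z]$. Divide it by the largest possible power of $z-\alpha$ and put $z=\alpha$.
\end{proof}

If $t=0$, the $f_i(\alpha)$ are therefore algebraic and Liouville's inequality
applies. We assume henceforth that $t\geq1$.

By the functional equations, the $\Q(z)$-span of $\F$ has finite dimension. We fix
$g_1,\ldots,g_m\in\F$ which span it and which include $f_1,\ldots,f_r$. We number
them so that $g_1,\ldots,g_t$ are algebraically independent over $\Q(z)$, and we
choose $\K$ to contain $\alpha$ and the coefficients of the $g_i$.

\section{A criterion for Liouville-type inequalities}\label{sec:criterion}

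This section is independent of $E$- and $M$-functions.

\begin{prop}\label{prop:crit}
Let $t\geq1$ be an integer and let $\omeg$ be a finite tuple of complex numbers
with $\trdeg_\K\K(\omeg)\leq t$. Assume that there is a real number $c>1$ with the
following property. For every large enough integer $D$, and every real number $s$
large enough in terms of $D$, there exists
\begin{equation}\label{eq:hyp}
x\in\B(cD,\,cs/D^t)\qquad\text{such that}\qquad -s\leq\log|x|\leq-s/c.
\end{equation}
Then $\omeg$ satisfies a Liouville-type inequality with exponent $t$.
\end{prop}

If the hypothesis holds for $D\geq D_0$, then the numbers $x$ attached to $D_0$ also
serve for $D<D_0$, once $c$ is replaced by $cD_0$. We may thus assume that it holds
for every $D\geq1$.

\subsection{Numbers of prescribed size}
In \eqref{eq:hyp}, only $\log|x|$ is known up to a bounded factor. We first show
that $|x|$ itself can be prescribed up to a factor $2$.

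\begin{lem}\label{lem:size}
Under the assumptions of Proposition~\ref{prop:crit}, there is an integer
$c_1\geq1$ such that, for every integer $D\geq1$ and every integer $n$ large enough
in terms of $D$, there exists
$$
y_n\in\B(c_1D,\,c_1n/D^t)\qquad\text{such that}\qquad
\tfrac12\,4^{-n}\leq|y_n|\leq4^{-n}.
$$
\end{lem}

\begin{proof}
Put $\sigma:=n\log4$ and $s_0:=\sigma+\sigma/D^t$. As long as $s_j>\sigma/D^t$, set
$$
\theta_j:=s_j/\sigma,\qquad D_j:=\bigl\lceil D\theta_j^{1/(2t)}\bigr\rceil,
$$
let $x_j$ be given by \eqref{eq:hyp} for the pair $(D_j,s_j)$, and put
$s_{j+1}:=s_j+\log|x_j|$. Then $0\leq s_{j+1}\leq(1-1/c)s_j$, whence
\begin{equation}\label{eq:theta}
\theta_j\leq2(1-1/c)^j.
\end{equation}
Since $\theta_j>D^{-t}$, we have $D\theta_j^{1/(2t)}\geq1$, and so
$D_j\leq2D\theta_j^{1/(2t)}\leq4D$. Thus \eqref{eq:hyp} is only used with
$D_j\leq4D$ and $s_j>\sigma/D^t$, which is legitimate when $n$ is large in terms
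of $D$.

The process stops at an index $J$ such that $0\leq s_J\leq\sigma/D^t$. The product
$x:=x_0\cdots x_{J-1}$ satisfies $\log|x|=s_J-s_0$, so that
$$
1\leq 4^{-n}/|x|\leq e^{\sigma/D^t}.
$$
Hence $y_n:=\lfloor4^{-n}/|x|\rfloor\,x$ has the required modulus, and its integer
factor lies in $\B(0,\sigma/D^t)$. Furthermore,
$$
\sum_{j<J}cD_j\leq2cD\sum_{j<J}\theta_j^{1/(2t)}
\qquad\text{and}\qquad
\sum_{j<J}\frac{cs_j}{D_j^t}\leq\frac{c\sigma}{D^t}\sum_{j<J}\theta_j^{1/2}.
$$
By \eqref{eq:theta}, the two sums of powers of the $\theta_j$ are bounded in terms
of $c$ and $t$ alone. The lemma now follows from \eqref{eq:mult}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:crit}}
By Hilbert's theorem, there is an integer $c_2\geq1$ such that
$$
\varphi(E)\leq c_2E^t\qquad\text{and}\qquad\varphi(E)-\varphi(E-1)\leq c_2E^{t-1}
$$
for all integers $E\geq1$. Fix $d\geq1$ and set
$$
D:=4c_1^tc_2d,\qquad E:=c_1D,\qquad w:=\varphi(E),\qquad u:=\varphi(E-d).
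$$
Then, with $c_3$ independent of $d$,
\begin{equation}\label{eq:ranks}
w\leq c_3d^t\qquad\text{and}\qquad w-u\leq c_2dE^{t-1}=\frac{D^t}{4c_1}.
\end{equation}
Fix a $\Z$-basis $b_1,\ldots,b_u$ of $\Lambda_{E-d}$, and let $\|\cdot\|$ be the
maximum norm on $\Lambda_E$ relative to a fixed $\Z$-basis. In the rest of the
proof, $\kappa$, $N_0$ and the constants implied by $\ll$ may depend on $d$, but
not on $P$ or $N$. The coordinates of an element of $\OK$ in an integral basis are
bounded by a constant times its house, so $\|Q(\omeg)\|\ll L(Q)$ for every $Q$ over
$\OK$ of degree at most $E$.

Let $P$ be an integer polynomial of degree at most $d$ and height $H$ such that
$\xi:=P(\omeg)\neq0$. For a large integer $N$, put
$B:=\lceil Ne^{2c_1N/D^t}\rceil$ and consider the $2^NB^u$ expressions
\begin{equation}\label{eq:sums}
\sum_{n=N+1}^{2N}\varepsilon_ny_n+\xi\sum_{i=1}^ua_ib_i,
\qquad\varepsilon_n\in\{0,1\},\quad a_i\in\{0,\ldots,B-1\},
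\end{equation}
where the $y_n$ are given by Lemma~\ref{lem:size}. Their values lie in $\Lambda_E$
and have norm $\ll HB$, so there are at most $\kappa(HB)^w$ distinct values.
Choose
$$N:=N_0+\lceil12w\log H\rceil,$$
where the integer $N_0$ is so large that $y_n$ exists for all $n>N_0$ and that
$\kappa(2n)^w\leq e^{n/12}$ for all $n\geq N_0$. By \eqref{eq:ranks}, we have
$B^{w-u}\leq(2N)^we^{N/2}$, and therefore
$$
\kappa H^wB^{w-u}\leq e^{N/12+N/12+N/2}=e^{2N/3}<2^N.
$$
Hence two of the expressions \eqref{eq:sums} have the same value. Subtracting
them, we obtain a relation
\begin{equation}\label{eq:collision}
\sum_{n=N+1}^{2N}\varepsilon_ny_n=\xi\sum_{i=1}^ua_ib_i
\end{equation}
with integers $|\varepsilon_n|\leq1$ and $|a_i|<B$, not all zero. Since $\xi\neq0$
and the $b_i$ are linearly independent over $\Z$, some $\varepsilon_n$ is non-zero.
If $n$ is the least such index, the left-hand side of \eqref{eq:collision} has
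modulus at least
\begin{equation}\label{eq:sep}
\tfrac12\,4^{-n}-\sum_{k>n}4^{-k}=\tfrac16\,4^{-n}\geq\tfrac16\,e^{-3N}.
\end{equation}
The right-hand side has modulus $\ll|\xi|B\leq|\xi|e^{(2c_1+1)N}$. It follows that
$$
|\xi|\gg e^{-(2c_1+4)N}\gg H^{-12(2c_1+4)w}.
$$
By \eqref{eq:ranks}, this is \eqref{eq:L} with $C_2:=12(2c_1+4)c_3$, which does not
depend on $d$.\qed

\section{Proof of Case (E) of Theorem~\ref{thm:main}}\label{sec:E}

Replacing each $f_i(z)$ by $f_i(\alpha z)$ does not change $t$, so we assume that
$\alpha=1$. We use the notation of Section~\ref{sec:red}. The number $x$ required
in \eqref{eq:hyp} will come from one Taylor coefficient at $1$ of an auxiliary
function.

\subsection{The point $\omeg$}
Write $g_i(z)=\sum_{j\geq0}u_{i,j}(z-1)^j$. Expanding a differential equation for
$g_i$ in powers of $z-1$ gives a linear recurrence with polynomial coefficients for
$(u_{i,j})_j$, whether or not $1$ is a singular point. Enlarge $\K$ if necessary,
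and multiply each of these $m$ recurrences by the leading coefficients of the
others. We obtain polynomials $T,S_{i,l}\in\OK[X]$ and an integer $k_0\geq1$ such
that
\begin{equation}\label{eq:rec}
T(j)\,u_{i,j}=\sum_{l=1}^{k_0}S_{i,l}(j)\,u_{i,j-l}\quad\text{and}\quad T(j)\neq0
\qquad(1\leq i\leq m,\ j>k_0).
\end{equation}
We take
$$\omeg:=(u_{i,j})_{1\leq i\leq m,\ 0\leq j\leq k_0}.$$
This tuple contains the $f_i(1)$, and $\trdeg_\K\K(\omeg)\leq t$ by
Lemma~\ref{lem:spec}. It thus suffices to check \eqref{eq:hyp}.

\begin{lem}\label{lem:denE}
There is a real number $\gamma>0$ such that, for every $k\geq2$, some non-zero
$\pi_k\in\OK$ satisfies $\bigl|\log|\pi_k|\bigr|\leq\gamma k\log k$ and
$$
\pi_k,\ \pi_ku_{i,j}\in\B(1,\gamma k\log k)\qquad(1\leq i\leq m,\ 0\leq j\leq k).
$$
\end{lem}

\begin{proof}
Put $\pi_k:=\prod_{k_0<j\leq k}T(j)$. By \eqref{eq:rec} and induction on $k$, the
numbers $\pi_ku_{i,j}$, $j\leq k$, are values at $\omeg$ of linear forms over $\OK$.
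Passing from $k-1$ to $k$ multiplies the largest length of these forms, and the
house of $\pi_{k-1}$, by at most $k^{O(1)}$. The bound on $\log|\pi_k|$ follows
from \eqref{eq:norm}.
\end{proof}

\subsection{The auxiliary function}
Fix an integer $D\geq5$. The $\C(z)$-span of the monomials of degree at most $D$ in
$g_1,\ldots,g_m$ is stable under derivation. Let $G_1,\ldots,G_p$ be a basis of it
consisting of such monomials. Elements of $\Q[[z]]$ that are linearly independent
over $\Q(z)$ remain so over $\C(z)$. Counting the monomials in $g_1,\ldots,g_t$, we
thus get
\begin{equation}\label{eq:p}
p\geq\binom{D+t}{t}\geq\max\{6,\,D^t/t!\}.
\end{equation}
Let $n$ be a large integer. Until the end of this section, $C$, $C'$ and the
constants implied by $O(\cdot)$ may depend on $D$, but not on $n$.

Write $G_i=\sum_\nu a_{i,\nu}z^\nu/\nu!$ and, for unknowns $b_{i,l}\in\OK$, set
$$
R(z):=\sum_{i=1}^p\sum_{l=0}^{2n-1}b_{i,l}\frac{z^l}{l!}\,G_i(z)
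=\sum_{\nu\geq0}\rho_\nu\frac{z^\nu}{\nu!},
\qquad
\rho_\nu=\sum_{i,\ l\leq\nu}\binom{\nu}{l}a_{i,\nu-l}\,b_{i,l}.
$$
The conditions $\rho_\nu=0$, $0\leq\nu<pn$, are $pn$ equations in $2pn$ unknowns.
Since the $G_i$ are $E$-functions, their coefficients have house at most
$e^{O(n)}$ once denominators are cleared. Lemma~\ref{lem:Siegel} gives a non-zero
solution with $\house{b_{i,l}}\leq e^{O(n)}$. By Lemma~\ref{lem:Shid}, the order
$v:=\val R$ satisfies
\begin{equation}\label{eq:v}
pn\leq v\leq2pn+O(1).
\end{equation}
Consider the entire function
$$
F(z):=v!\,z^{-v}R(z)=\sum_{j\geq0}F_j\,(z-1)^j.
$$

\begin{lem}\label{lem:Cauchy}
There is an index $j=O(n/\log n)$ such that $F_j\neq0$ and $\log|F_j|=O(n)$.
\end{lem}

\begin{proof}
The formula for $\rho_\nu$ shows that, for some $C$ and all $\nu\geq n$, the house
and the denominator of $\rho_\nu$ are at most $C^\nu$. Since $F(0)=\rho_v\neq0$, we
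deduce from \eqref{eq:norm} and \eqref{eq:v} that $\log|F(0)|=O(n)$. Moreover,
$$
|F(z)|\leq\sum_{l\geq0}C^{v+l}\frac{v!}{(v+l)!}|z|^l\leq C^ve^{C|z|}.
$$
Hence, with $M:=e^{C'n}$ for a suitable $C'>0$, we have $|F(0)|\geq1/M$, and
$|F(z)|\leq M$ for $|z-1|\leq n$. Cauchy's inequality gives $|F_j|\leq Mn^{-j}$.

Let $J=O(n/\log n)$ be the least integer such that $n^J\geq2M^2$. Then
$\sum_{j>J}|F_j|\leq Mn^{-J}\leq1/(2M)$. Since $F(0)=\sum_j(-1)^jF_j$, it follows
that $\sum_{j\leq J}|F_j|\geq1/(2M)$. Thus some $j\leq J$ satisfies
$1/(2(J+1)M)\leq|F_j|\leq M$.
\end{proof}

\subsection{End of the proof}
Take $j$ as in Lemma~\ref{lem:Cauchy} and put $k:=j+2$, so that $k\log k=O(n)$. Set
$$
x:=\frac{(2n)!}{v!}\,\pi_k^D\,F_j
=\sum_{i=1}^p\sum_{l=0}^{2n-1}b_{i,l}\,\frac{(2n)!}{l!}\,\pi_k^D\,\eta_{i,l},
$$
where $\eta_{i,l}$ is the coefficient of $(z-1)^j$ in $z^{l-v}G_i(z)$.

Each $\eta_{i,l}$ is a sum of at most $(j+1)^D$ terms. Each term is the product of
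an integer $\binom{l-v}{j'}$, $j'\leq j$, whose modulus is at most $2^{v+j}$, and
of at most $D$ Taylor coefficients at $1$, of index at most $j$, of the functions
$g_1,\ldots,g_m$. By Lemma~\ref{lem:denE}, we have
$\pi_k^D\eta_{i,l}\in\B(D,O(n))$. Hence
$$x\in\B\bigl(D,\,2n\log n+O(n)\bigr).$$
On the other hand, Stirling's formula and Lemmas~\ref{lem:denE} and
\ref{lem:Cauchy} give
$$\log|x|=-(v-2n)\log n+O(n).$$
Put $s_n:=2pn\log n$. By \eqref{eq:p} and \eqref{eq:v}, for all large $n$,
$$
x\in\B(D,\,2s_n/p)\subset\B(D,\,2\,t!\,s_n/D^t)
\qquad\text{and}\qquad-s_n\leq\log|x|\leq-s_n/4.
$$
Every large real number $s$ lies in an interval $[s_n,2s_n]$ with $n$ large.
Therefore \eqref{eq:hyp} holds with $c=8\,t!$, and Proposition~\ref{prop:crit}
completes the proof.\qed

\section{Proof of Case (M$_q$) of Theorem~\ref{thm:main}}\label{sec:M}

We use the notation of Section~\ref{sec:red} and let $\g$ be the column vector with
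entries $g_1,\ldots,g_m$. Here a single auxiliary function will suffice for each
$D$. We need no estimate for its coefficients and no upper bound for its order
of vanishing.

\subsection{The point $\omeg$}
The series $g_i(z^q)$ belong to $\F$. After enlarging $\K$, we thus have
\begin{equation}\label{eq:Msys}
T(z)\,\g(z^q)=S(z)\,\g(z)
\end{equation}
with $T\in\OK[z]\setminus\{0\}$ and $S\in\mathcal M_m(\OK[z])$. Choose
$\beta:=\alpha^{q^\ell}$ with $\ell$ so large that the $g_i$ have radius of
convergence greater than $|\beta|$ and that $T(z)\neq0$ for $0<|z|\leq|\beta|$. Put
$\beta_k:=\beta^{q^k}$ and
$$
\omeg:=(f_1(\alpha),\ldots,f_r(\alpha),g_1(\beta),\ldots,g_m(\beta)).
$$
Since $g_i(\beta)$ is the value at $\alpha$ of $g_i(z^{q^\ell})\in\F$,
Lemma~\ref{lem:spec} gives $\trdeg_\K\K(\omeg)\leq t$. Again, it suffices to check
\eqref{eq:hyp}. Note that we do not have to express the $f_i(\alpha)$ in terms of
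the $g_i(\beta)$. This is why singular points cause no difficulty.

\begin{lem}\label{lem:denM}
There is a real number $\gamma>0$ such that, for every $k\geq1$, some non-zero
$\pi_k\in\OK$ satisfies $\bigl|\log|\pi_k|\bigr|\leq\gamma q^k$ and
$$
\pi_k,\ \pi_k\beta_k,\ \pi_kg_i(\beta_k)\in\B(1,\gamma q^k)\qquad(1\leq i\leq m).
$$
\end{lem}

\begin{proof}
Let $a$ be a positive integer with $a\beta\in\OK$, and let the integer $\delta$ bound
the degrees of $T$ and of the entries of $S$. The number
$T_j:=a^{\delta q^j}T(\beta_j)\neq0$ and the entries of
$S_j:=a^{\delta q^j}S(\beta_j)$ lie in $\OK$ and have house at most $e^{O(q^j)}$.
By \eqref{eq:Msys},
$$T_0\cdots T_{k-1}\,\g(\beta_k)=S_{k-1}\cdots S_0\,\g(\beta).$$
As $\sum_{j<k}q^j\leq q^k$, the number $\pi_k:=a^{q^k}T_0\cdots T_{k-1}$ has the
required properties, the bound on $\log|\pi_k|$ coming from \eqref{eq:norm}.
\end{proof}

\subsection{The auxiliary function}
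Put $\lambda:=-\log|\beta|>0$ and $\gamma':=(t+1)\gamma+1$, and fix an integer
$D\geq2\gamma'/\lambda$. Since $(D+1)^{t+1}>D^{t+1}$, linear algebra provides a
non-zero $Q\in\OK[z,X_1,\ldots,X_t]$, of degree at most $D$ in each variable, such
that
$$R(z):=Q(z,g_1(z),\ldots,g_t(z))$$
has order $v:=\val R\geq D^{t+1}$. This order is finite, because $g_1,\ldots,g_t$
are algebraically independent over $\Q(z)$. As $z^{-v}R(z)$ has a non-zero limit at
$0$, the quantity
\begin{equation}\label{eq:asymp}
\log|R(\beta_k)|+\lambda vq^k
\end{equation}
has a finite limit as $k\to\infty$.

\subsection{End of the proof}
Set $x_k:=\pi_k^{(t+1)D}R(\beta_k)$. This is the value at
$(\pi_k,\pi_k\beta_k,\pi_kg_1(\beta_k),\ldots,\pi_kg_t(\beta_k))$ of a homogeneous
polynomial of degree $(t+1)D$ and of length $L(Q)$. By Lemma~\ref{lem:denM} and
\eqref{eq:asymp}, for all $k$ large enough in terms of $D$,
$$
x_k\in\B\bigl((t+1)D,\,\gamma'Dq^k\bigr)\qquad\text{and}\qquad
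\bigl|\log|x_k|+\lambda vq^k\bigr|\leq\gamma'Dq^k.
$$
Put $s_k:=2\lambda vq^k$. Since $v\geq D^{t+1}$ and $D\geq2\gamma'/\lambda$, we have
$$
\gamma'Dq^k\leq\frac{\gamma'}{2\lambda}\cdot\frac{s_k}{D^t}\leq\frac{s_k}{4},
$$
and in particular $-s_k\leq\log|x_k|\leq-s_k/4$. Every large real number $s$ lies in
an interval $[s_k,qs_k]$ with $k$ large. Therefore \eqref{eq:hyp} holds with
$x=x_k$ and $c=\max\{t+1,\,\gamma'/(2\lambda),\,4q\}$, which does not depend on $D$.
Proposition~\ref{prop:crit} completes the proof.\qed

\begin{rem}\label{rem:trdeg}
The assumptions of Proposition~\ref{prop:crit} force $\trdeg_\K\K(\omeg)=t$. Indeed,
in the notation of its proof, the $2^N$ subset sums of $y_{N+1},\ldots,y_{2N}$ are
distinct by \eqref{eq:sep} and have norm $\ll B$. Hence $2^N\ll B^w$, and letting
$N\to\infty$ gives $\varphi(c_1D)\geq D^t(\log2)/(2c_1)$ for arbitrarily large $D$.

At a regular point of a system, the coordinates of the tuples $\omeg$ of
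Sections~\ref{sec:E} and \ref{sec:M} are $\Q$-linear combinations of the
$f_i(\alpha)$. Thus $\trdeg_{\Q}(f_1(\alpha),\ldots,f_r(\alpha))=t$. This is the
Siegel--Shidlovskii theorem in Case (E) and Nishioka's theorem in Case (M$_q$).
In particular, we recover the whole of Theorem~\ref{thm:A}.
\end{rem}

\section{State of the art}\label{sec:history}

We end by locating each part of the argument with respect to earlier work.

\subsection{The case of $E$-functions}
Measures of the form \eqref{eq:L} go back to Siegel \cite{Si29} for the Bessel
function and to Lang \cite{La62} for algebraically independent solutions of a
system. Shidlovskii \cite[Chap.~12]{Sh} allowed relations between the functions
under additional conditions. Fischler and Rivoal \cite{FR} were the first to treat
arbitrary values. They bounded linear forms by means of Beukers' lifting theorem,
and deduced that these values are not Liouville numbers.

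Case (E) of Theorems~\ref{thm:system} and \ref{thm:main} comes from \cite{AF25}. It
is revisited in \cite{AF26b}, where Adamczewski and Faverjon also reprove Andr\'e's
theorem by adjoining higher derivatives at a singular point. Our choice of $\omeg$
in Section~\ref{sec:E} is close to that idea.

The auxiliary function of Section~\ref{sec:E} is Siegel's. The usual next step is to
extract from its derivatives a non-zero determinant at $z=1$.
Lemma~\ref{lem:Cauchy} replaces this step by a growth argument, of a kind familiar
from the study of exponential polynomials (compare \cite{Ti71}).

\subsection{The case of $M$-functions}
Nesterenko \cite{Ne85b} brought elimination theory to Mahler's method, and Becker
\cite{Bec91} and Nishioka \cite[Chap.~4]{Ni} applied it to general systems. The
proofs of Case (M$_q$) in \cite{AF25,AF26a} follow this route, and these papers
also describe related results of Philippon, Zorin and Fernandes. An elementary
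proof of Nishioka's qualitative theorem appears in \cite{AF23}. According to
\cite[\S2]{AF26a}, that method is expected to give a measure too, but a weaker one.

The auxiliary function of Section~\ref{sec:M}, and its evaluation along the orbit of
$\alpha$, go back to Mahler \cite{Ma29}.

\subsection{Criteria with two-sided bounds}
Hypotheses like \eqref{eq:hyp} are familiar from the work of Nesterenko
\cite{Ne85b}, Philippon \cite{Ph86} and T\"opfer \cite{To95}, where they are
exploited through elimination theory. The point of Proposition~\ref{prop:crit} is
therefore its proof.

The closest elementary precedent is Nesterenko's criterion for linear independence
\cite{Ne85a}, with the proof by the geometry of numbers due to Fischler and Zudilin
\cite{FZ10}. Chantanasiri \cite{Ch10} expanded their argument and obtained criteria
for algebraic independence from it. The linear criterion is at its strongest when
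the logarithms of consecutive small values have ratio tending to $1$, whereas in
Mahler's method this ratio is about $q$. Lemma~\ref{lem:size}, which to our
knowledge is new, fills these gaps.

Finally, the multiples of $P$ are used in \eqref{eq:sums} because they span a
subspace of small codimension. This idea belongs to Siegel and Shidlovskii, and the
corresponding count of dimensions is also made in \cite[\S3.1]{AF25}.

\end{document}
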